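# Interaction controlled impurity tunneling in a binary Bose mixture with unknown atom number and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider lattice-trapped bosonic impurities coupled by a contact interaction to a Bose gas in a one-dimensional box. Simulations have shown that a quench of this coupling can release one impurity from a cluster, with an outcome that depends strongly on the size of the gas. We determine everything that finite sequences of such quenches can achieve in the full continuum model. For any bounded impurity potential and all but countably many interaction strengths within the gas, we prove that they approximate every unitary that conserves the atom numbers and, in a symmetric trap, the parity. One sequence does so for all states of bounded mean energy at once. In particular, exactly one impurity can be moved from the cluster to any empty well with probability arbitrarily close to one. The sequence works without knowledge of the atom number or temperature of the gas, and it returns the gas to its initial state. The result is an existence theorem and gives no bound on the duration.

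## I. Introduction

In ultracold mixtures the interspecies coupling $g_{AB}$ can be changed during an experiment, which makes it a natural tool for moving impurities. Keiler and Schmelcher [1] simulated four impurities in five lattice wells, immersed in a Bose gas and prepared close to the number state $|2,2,0,0,0\rangle$. After a sudden reduction of $g_{AB}$, one impurity tunnels to the third well and, for stronger quenches, to the fourth. The transfer is partial and leaves the gas excited and entangled with the impurities. It also depends on the atom number: a quench that populates the third well for ten gas atoms fails to do so for thirty.

Later work studied bath-assisted tunneling in double wells [2], quench-induced transport in doped lattices [3], and the transfer and storage of an impurity by ramping two couplings [4]. These results are numerical and concern fixed atom numbers and specific initial states.

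Control theory provides general statements of a different kind. Global pulses are universal for several lattice models, with reflection symmetry as a possible obstruction [5,6]. Those schemes use several control fields and finite-dimensional state spaces. For one control in infinite dimensions, the standard criterion requires a connected chain of non-resonant transitions [7,8]. It has been extended to singular controls and applied to one particle with a tunable point interaction [9]. For the mixture, transition frequencies can coincide for every choice of the gas parameters, for instance when the impurities do not interact with each other.

Here we show that $g_{AB}$ alone gives complete control of the mixture, simultaneously in all atom-number sectors. We make no lowest-band, mean-field or few-mode approximation and no assumption on the impurity spectrum. The key observation is that a highly excited gas atom feels the state of the remaining atoms through a term of third order in $1/g_{BB}$. High-frequency transitions therefore single out the ground state of the gas, which can then mediate arbitrary operations on the impurities.

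We use several established ideas: recurrence and strongly closed dynamical groups [10,11], resonant averaging with controls of bounded variation [12], genericity through analyticity [13], and control through an auxiliary system [14].

Section II introduces the model and the method. Section III states the theorem and constructs the elementary quench trains. Section IV completes the proof and applies it to impurity tunneling. Section V gives conclusions, and the Appendix collects the required facts on Bethe states.

## II. Setup and analytical approach

### A. Setup

We set $\hbar=2m_B=1$ and place hard walls at $0$ and $1$. The Hamiltonian is $H(g)=H_0+gW$, where $g=g_{AB}$, $H_0=H_A+H_B$ and

$$
\begin{aligned}
H_A&=\sum_{i=1}^{N_A}\big[-\mu\,\partial_{x_i}^2+v(x_i)\big]+g_{AA}\sum_{i<j}\delta(x_i-x_j),\\
H_B&=-\sum_{j=1}^{N_B}\partial_{y_j}^2+g_{BB}\sum_{i<j}\delta(y_i-y_j),\qquad
W=\sum_{i,j}\delta(x_i-y_j).
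\end{aligned}\tag{1}
$$

Here $\mu=m_B/m_A>0$, $g_{AA}\ge0$, $g_{BB}>0$, and $v\ge0$ is bounded. The model of Ref. [1] has $\mu=1$ and $v(x)=V_0\sin^2[\pi k(x-\tfrac12)]$ with $k=5$.

The Hilbert space $\mathcal H=\mathcal H_A\otimes\mathcal H_B$ is the direct sum of the bosonic spaces with $N_A\ge1$ and $N_B\ge2$. The contact terms are quadratic forms, bounded at fixed atom numbers by a multiple of the kinetic energy. For $g\geq0$, $H(g)$ has compact resolvent. At fixed atom number, $H_A$ and $H_B$ have nondegenerate ground states that are positive almost everywhere.

Let $R=R_AR_B$ be the reflection $x\mapsto1-x$ of all coordinates. A *sector* is a joint eigenspace of $N_A$, $N_B$ and, if $v$ is symmetric, $R$. *Impurity sectors* are defined in the same way from $N_A$ and $R_A$. A unitary is *admissible* if it maps every sector to itself.

A *quench sequence* is a finite product

$$U=e^{-it_\ell H(g_\ell)}\cdots e^{-it_1H(g_1)},\qquad t_j\ge0,\quad 0\le g_j\le g_{\max}.\tag{2}$$

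Every quench sequence is admissible.

### B. Analytical approach

In the proofs we restrict to $N_A,N_B\le\bar n$, with $\bar n$ arbitrary. Let $G$ be the strong closure of the quench sequences in the unitary group. Since $H(g)$ has pure point spectrum, $e^{-it_nH(g)}\to1$ strongly along some sequence $t_n\to\infty$. Hence $G$ contains the backward evolutions and is a group [10,11].

Fix an orthogonal decomposition of $\mathcal H$ into blocks. Consider operators that preserve each block and are bounded on it. A Hermitian operator $X$ of this kind is *available* if $e^{itX}\in G$ for all real $t$. A general one is available if its real and imaginary parts are. We use two rules.

**(R1)** For a fixed decomposition, availability is preserved by linear combinations, adjoints, commutators, conjugation with block-diagonal elements of $G$, and blockwise weak limits.

Sums and commutators follow from the Lie product formulas, which converge in norm on each block. For limits, a linear space has the same weak and strong closure. Strong convergence of Hermitian operators implies strong convergence of their resolvents, and hence of their exponentials.

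For the second rule, let $\Pi_E$ be the eigenprojectors of $H_A$. For bounded $O$ define

$$O(s)=e^{isH_A}Oe^{-isH_A},\qquad O_\omega=\sum_E\Pi_{E+\omega}O\,\Pi_E .$$

**(R2)** The operators $O(s)$ and the frequency components $O_\omega$ have the same weakly closed span.

Indeed, $O_\omega$ is the long-time average of $e^{-i\omega s}O(s)$. Conversely, a weakly continuous functional of $O(s)$ is almost periodic in $s$. It therefore vanishes if all its Fourier coefficients do.

## III. The quench protocol and its underlying physics

### A. Reachable operations

**Theorem.** Fix $\mu$, $v$ and $g_{AA}$. For all $g_{BB}>0$ outside a countable set the following holds. Given $g_{\max}>0$, an admissible unitary $U_*$, an energy $\mathcal E$ and $\varepsilon>0$, there is one quench sequence $U$ such that

$$\big\|U\rho U^\dagger-U_*\rho U_*^\dagger\big\|_1<\varepsilon\tag{3}$$

for every density operator $\rho$ on $\mathcal H$ with $\operatorname{tr}\rho H_0\le\mathcal E$.

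The action of $U_*$ may be prescribed independently in each sector.

Neither the exceptional set nor the condition $N_B\ge2$ can be dropped in general. For $\mu=1$, $v=0$ and $N_A=N_B$, the exchange of the two species is a further symmetry when $g_{BB}=g_{AA}$. For $N_A=N_B=1$ it is a symmetry for every $g_{BB}$.

To reduce the theorem to a statement about $G$, let $\chi_\Lambda$ be the finite-rank spectral projector of $H_0$ on $[0,\Lambda]$. The left side of (3) is at most

$$2\|(U-U_*)\rho^{1/2}\|_2\le2\|(U-U_*)\chi_\Lambda\|+4\sqrt{\mathcal E/\Lambda}.$$

It is therefore enough to prove, for each $\bar n$, that $G$ contains all admissible unitaries. We will discard a countable set of couplings at countably many places.

### B. Spectrum of the Bose gas

Put $\gamma=2/g_{BB}$. The eigenstates of the gas with $N$ atoms are labeled by positive integers $I=(I_1<\dots<I_N)$. Their energies are $F_I=\sum_jq_j^2$, where [15]

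$$q_j+\sum_{l\ne j}\big[\arctan\gamma(q_j-q_l)+\arctan\gamma(q_j+q_l)\big]=\pi I_j .\tag{4}$$

The ground state has the label $(1,\dots,N)$, which we abbreviate by $0$.

The Appendix provides orthonormal eigenvectors $e_I$ with the following properties. The energies $F_I$ and the transition densities $f_{KI}(x)=\langle e_K|\sum_j\delta(x-y_j)|e_I\rangle$ are real analytic in $\gamma\in[0,\infty)$ and $x\in[0,1]$. At $\gamma=0$ the gas is fermionized [16]. With $\varphi_n(x)=\sqrt2\sin n\pi x$, one then has

$$f_{KI}=\pm\varphi_h\varphi_M\quad\text{if $K$ arises from $I$ by replacing the entry $h$ by $M$},\tag{5}$$

and $f_{KI}=0$ if the labels differ in more than one entry.

Expanding (4) gives

$$[1+2(N-1)\gamma]\,q_j=\pi I_j+\tfrac23\gamma^3\Big[(N-4)q_j^3+3q_j\sum_lq_l^2\Big]+O(\gamma^5).$$

With $T_I=\sum_jI_j^2$ and $Q_I=\sum_jI_j^4$, this yields

$$F_I=\frac{\pi^2T_I}{[1+2(N-1)\gamma]^2}+\frac{4\pi^4}{3}\gamma^3S_I+O(\gamma^4),\qquad S_I=(N-4)Q_I+3T_I^2 .\tag{6}$$

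Since $N\ge2$ and $0\le Q_I\le T_I^2$, we have $S_I\ge T_I^2$.

For fixed $N$, a *gap* is a difference $\nu=F_J-F_K$ with $T_J\ne T_K$. We write $\nu_M=F_{(1,\dots,N-1,M)}-F_0$ for $M>N$.

**Lemma 1.** For $\gamma$ outside a countable set the following statements hold.

(a) Let $\sum_an_aE_a+\sum_Im_IF_I=0$ be a finite integer relation. Here the $E_a$ are eigenvalues of $H_A$, and the labels $I$ have at most two different lengths. Then the relation holds identically in $\gamma$, $\sum n_aE_a=0$, and $\sum m_IT_I=0$ for each length separately. If only one length occurs, then also $\sum m_IS_I=0$.

(b) For each gap $\nu$, every *ladder* $F+\nu\mathbb Z$ contains only finitely many levels of the $N$-atom gas.

(c) For each level $F\ne F_0$ and all sufficiently large $M$, neither $F+\nu_M$ nor $F-\nu_M$ is a level of the $N$-atom gas.

*Proof.* (a) There are countably many integer combinations, and each is analytic in $\gamma$. Discard the zeros of those that do not vanish identically. For the others, let $t_N=\sum m_IT_I$, summed over labels of length $N$. The orders $\gamma$ and $\gamma^2$ of (6) give

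$$\sum_N(N-1)t_N=\sum_N(N-1)^2t_N=0 .$$

With at most two lengths this forces $t_N=0$. The orders $\gamma^0$ and $\gamma^3$ give the remaining claims.

(b) By (a), $T$ and $S$ are affine functions of the position on the ladder, and $T$ is not constant. The inequality $S\ge T^2$ then bounds the position.

(c) The claim for $F-\nu_M$ holds because $\nu_M\to\infty$. Now fix $I\neq0$ and suppose that $F_K=F_I+\nu_M$ for infinitely many $M$. Put $J=(1,\dots,N-1,M)$ and $\Delta=T_I-T_0>0$. By (a), $T_K=T_J+\Delta$ and $S_K-S_J=S_I-S_0$. Hence, as $M\to\infty$,

$$(N-4)(Q_K-Q_J)=-6\Delta M^2+O(1).\tag{7}$$

For $N=4$ this is impossible. Otherwise $Q_K=M^4+O(M^2)$, so that

$$2\sum_{j<l}K_j^2K_l^2=T_K^2-Q_K=O(M^2).$$

Since $K_N^2\ge T_K/N$, the entries $K_1,\dots,K_{N-1}$ stay bounded. Then $K_N^2=M^2+O(1)$, so $K_N=M$ for large $M$. This gives $Q_K-Q_J=O(1)$, which contradicts (7). ∎

From now on we fix $N$. By (a), a level consists of the finitely many labels whose energies agree identically in $\gamma$, and these labels share the value of $T$. We do not assume that levels are nondegenerate.

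Let $P_F$ project on a level of the $N$-atom gas, and put $P=P_{F_0}$. Then

$$P_{F'}WP_F=\sum_{K\in F',\,I\in F}V[f_{KI}]\otimes|e_K\rangle\langle e_I|,\qquad V[f]=\sum_if(x_i).\tag{8}$$

This operator is bounded. We also use (8) to continue such operators analytically to $\gamma=0$.

### C. Resonant quench trains

For a gap $\nu$ define $L_\nu=\sum_FP_{F+\nu}WP_F$, which vanishes for $N_B\ne N$. As blocks we take the $\nu$-ladders for $N_B=N$ and the individual gas levels for $N_B\neq N$, each tensored with $\mathcal H_A$.

**Lemma 2.** $L_\nu(s)$ is available for every gap $\nu$ and every $s$.

*Proof.* Let $\omega$ be a difference of eigenvalues of $H_A$ and put $\Omega=\omega+\nu$. Let $W_\Omega$ be the part of $W$ that raises $H_0$ by $\Omega$, and $W_0$ the part that conserves $H_0$. Lemma 1(a) shows that $\Omega\ne0$, that $W_0$ preserves the gas levels, and that $W_\Omega=(L_\nu)_\omega$. In particular, no transition with $N_B\ne N$ is resonant. By Lemma 1(b),

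$$X=W_0+zW_\Omega+\bar zW_\Omega^\dagger,\qquad|z|\le\tfrac12,$$

is bounded on each block and is a direct sum of finite matrices.

Let $h(t)$ be the step function obtained by sampling $1+2\operatorname{Re}(ze^{-i\Omega t})$ at intervals $\eta/|\Omega|$. The sampling error is at most $\eta$. Apply $g(t)=\eta h(t)$ for $0\le t\le\tau/\eta$. This is a quench sequence $U_\eta$ if $2\eta\le g_{\max}$, and the total variation of $g$ is at most $|\Omega|\tau$.

As forms, $0\le W\le CH_0$. The mean of $H(g(t))$ is constant between quenches and grows at most by the factor $1+C|\delta g|$ at a jump $\delta g$. For an initial state of finite energy, $\langle H_0\rangle$ is therefore bounded uniformly in $t$ and $\eta$.

Expand the state in an eigenbasis of $H_0$ with energies $\epsilon_\alpha$. In the slow time $\sigma=\eta t$, the interaction-picture amplitudes obey

$$i\,\frac{db_\alpha}{d\sigma}=h(\sigma/\eta)\sum_\beta W_{\alpha\beta}\,e^{i(\epsilon_\alpha-\epsilon_\beta)\sigma/\eta}\,b_\beta .\tag{9}$$

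The form bound gives $\sum_\beta|W_{\alpha\beta}|^2/\epsilon_\beta<\infty$, and $\sum_\beta\epsilon_\beta|b_\beta|^2$ is uniformly bounded. By the Cauchy–Schwarz inequality, the series in (9) converges uniformly in $\sigma$ and $\eta$. Each $b_\alpha$ is thus Lipschitz, uniformly in $\eta$.

By the Arzelà–Ascoli theorem, every sequence $\eta\to0$ has a subsequence along which each $b_\alpha$ converges uniformly. In the integrated form of (9), the nonresonant terms vanish by the Riemann–Lebesgue lemma. The limit therefore solves $i\,db/d\sigma=Xb$.

Because $X$ is a direct sum of finite Hermitian matrices, this solution is unique and keeps its norm. The convergence consequently holds in norm, and

$$e^{iH_0\tau/\eta}U_\eta\to e^{-i\tau X}\quad\text{strongly}.$$

Hence $X$ is available. Subtracting the case $z=0$ shows that $(L_\nu)_\omega$ is available for every $\omega$. Rules (R1) and (R2) finish the proof. ∎

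## IV. Controlled tunneling dynamics

### A. Isolating the ground state of the gas

For an excited level $F_0+\nu$ put $Z_\nu=L_\nu P$. We identify the range of $P$ with $\mathcal H_A$. Then $Z_{\nu_M}^\dagger Z_{\nu_M}$ is multiplication by

$$w_M(\mathbf x)=\sum_{K\in F_0+\nu_M}\big|V[f_{K0}](\mathbf x)\big|^2 .$$

This function is analytic in $(\mathbf x,\gamma)$, and by (5) it does not vanish identically at $\gamma=0$. Pick a point $\mathbf x$ where it is nonzero at $\gamma=0$. It stays nonzero there for all but countably many $\gamma$. Doing this for each $N_A$ and $M$, we may assume that $w_M>0$ almost everywhere.

**Lemma 3.** $Z_\nu(s)$ is available for every excited level $F_0+\nu$ and every $s$.

*Proof.* The operator $C_M=[L_{\nu_M}^\dagger,L_{\nu_M}]$ is available and preserves the gas levels. It equals $w_M$ on the ground level. By Lemma 1(c), it vanishes on any fixed excited level once $M$ is large. On any finite collection of $\nu$-ladders we therefore have, for large $M$,

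$$e^{itC_M}L_\nu(s)e^{-itC_M}=L_\nu(s)-Z_\nu(s)+Z_\nu(s)e^{-itw_M}.$$

Since $w_M>0$ almost everywhere, the long-time average of the last term tends strongly to zero. Thus $L_\nu(s)-Z_\nu(s)$ is a blockwise limit of available operators. Subtracting it from $L_\nu(s)$ proves the claim. ∎

### B. Addressing individual impurity states

Consider the levels of the labels obtained from the ground label by replacing $h\in\{1,2\}$ with some $M\ge N^2$. Let $\mathcal N(\gamma)$ be the von Neumann algebra on $\mathcal H_A$ generated by all products $Z_\nu(s)^\dagger Z_\nu(t)$ for these levels. Let $\mathcal A$ be the algebra of all bounded operators that preserve the impurity sectors. Because $e_0$ is even, $\mathcal N(\gamma)\subset\mathcal A$.

**Lemma 4.** $\mathcal N(\gamma)=\mathcal A$ for all but countably many $\gamma$.

*Proof.* We treat $\gamma=0$ in three steps and then pass to $\gamma>0$.

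*Step 1: the generators.* For $M\ge N^2$, the equation $M'^2-h'^2=M^2-h^2$ with $h'\le N$ forces $(h',M')=(h,M)$. By (5), only one label of each level contributes at $\gamma=0$. The generators are therefore $V_{hM}(s)V_{hM}(t)$, where

$$V_{hM}=V[\varphi_h\varphi_M]=c_{M-h}-c_{M+h},\qquad c_r(\mathbf x)=\sum_i\cos r\pi x_i .$$

*Step 2: even functions.* Put $D_r=c_r-c_{r+2}$. Then $V_{1M}=D_{M-1}$ and $V_{2M}=D_{M-2}+D_M$. Hence $\mathcal N(0)$ contains $D_r^2$ and $D_rD_{r+2}$ for all $r\geq N^2$. Discard the null set on which one of these $D_r$ vanishes.

Suppose that these functions agree on two configurations $\mathbf x$ and $\mathbf x'$, possibly with different $N_A$. Then $D_r(\mathbf x')=\zeta D_r(\mathbf x)$ for large $r$, with a sign $\zeta$ that depends only on the parity of $r$. Along each parity class, $c_r(\mathbf x')-\zeta c_r(\mathbf x)$ is thus eventually constant.

This sequence is a finite sum of geometric sequences with ratios $e^{\pm2\pi ix_j}$ and $e^{\pm2\pi ix'_j}$, none of which equals one. It must therefore vanish for all $r\geq0$ in the class. The case $r=0$ shows that $\zeta=+1$ for even $r$. The $c_r$ determine a configuration, and reflection multiplies $c_r$ by $(-1)^r$. Hence $\mathbf x'$ is $\mathbf x$ or its mirror image.

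A countable family of Borel functions that separates the points of a standard Borel space generates its Borel sets [17]. Consequently, $\mathcal N(0)$ contains $u(t)$ for every bounded reflection-even function $u$ and every $t$. This includes the projectors on fixed $N_A$, so we now fix $N_A$.

*Step 3: the commutant.* We first show that an operator commuting with $u(t)$ for *all* bounded functions $u$ and all $t$ is a scalar. Its frequency components have the same property, so each is multiplication by a function $\chi$. Let $\psi_0>0$ be the impurity ground state. Then $\chi\psi_0$ and $\bar\chi\psi_0$ have energies $E_0+\omega$ and $E_0-\omega$. Hence $\chi=0$ unless $\omega=0$, and in that case $\chi$ is constant.

Let $o=\operatorname{sgn}V_{1M}$ for an even $M\ge N^2$. This function is odd, and $o^2=1$. Multiplying $V_{1M}(s)V_{1M}(t)$ on both sides by regularized inverses of $|V_{1M}|$, at times $s$ and $t$, shows that $o(s)o(t)\in\mathcal N(0)$. These products and the even functions generate $\mathcal N(0)$. Since

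$$o\,u(t)\,o=[o\,o(t)]\,u(t)\,[o(t)\,o]$$

for even $u$, conjugation by $o$ preserves $\mathcal N(0)$.

Every element of the commutant therefore splits as $Y_++Y_-$, where both parts lie in the commutant and $oY_\pm o=\pm Y_\pm$. Using $o(t)=o\,[o\,o(t)]$, we find for every bounded function $u$

$$Y_+u(t)=u(t)Y_+,\qquad Y_-u(t)=(u\circ R_A)(t)\,Y_- .\tag{10}$$

Thus $Y_+$ is a scalar.

The solutions of the second relation form a space that is closed under adjoints and time translations. The product of any two of them is a scalar. If this space is nonzero, it is therefore spanned by one Hermitian unitary $Y$. Then $Y(s)=\pm Y$, and continuity gives $Y(s)=Y$. In particular $Y\psi_0=\pm\psi_0$.

By (10), $Y=\chi R_A$ with a function $\chi$ of modulus one. Since $\psi_0$ and $R_A\psi_0$ are positive, $Y=\pm R_A$. So $R_A$ commutes with $H_A$, which means that $v$ is symmetric. The commutant of $\mathcal N(0)$ is thus that of $\mathcal A$, and $\mathcal N(0)=\mathcal A$.

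*Step 4: finite coupling.* Let $\Pi$ project on the impurity states below some energy. At $\gamma=0$, the compressions of finitely many products of generators form a basis of the finite-dimensional space $\Pi\mathcal A\Pi$. Their determinant is analytic in $\gamma$. Outside a countable set we therefore have $\Pi\mathcal N(\gamma)\Pi=\Pi\mathcal A\Pi$ for all such $\Pi$.

By (R2), the commutant of $\mathcal N(\gamma)$ is spanned by operators $Y$ of definite frequency $\omega$. Let $a,a'$ be unit eigenvectors of $H_A$ in the same impurity sector. Choose $\Pi$ to include the energies $E_a$, $E_{a'}$, $E_a+\omega$ and $E_{a'}+\omega$. Choose $O\in\mathcal N(\gamma)$ with $\Pi O\Pi=|a\rangle\langle a'|$, and replace it by its component of frequency $E_a-E_{a'}$. Then

$$Ya=YOa'=OYa'=\langle a'|Y|a'\rangle\,a .$$

Thus $Y$ is a scalar on each impurity sector, and $\mathcal N(\gamma)=\mathcal A$. ∎

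**Lemma 5.** For every unit vector $a$ in an impurity sector, the projector on $a\otimes e_0$ is available.

*Proof.* Put $\nu_*=\nu_{N+1}$. This level differs from those used in Lemma 4, because it has $T-T_0=2N+1<N^4-4$. Let $Z=P_{F_0+\nu_*}ZP$ be bounded and available. For any level $F_0+\nu$ used in Lemma 4,

$$Z\,Z_\nu(s)^\dagger Z_\nu(t)=\big[Z,[Z_\nu(s)^\dagger,Z_\nu(t)]\big]$$

is again available. Iteration and weak closure show that $Z_{\nu_*}O$ is available for every $O\in\mathcal A$.

Take $O=|a'\rangle\langle a|$ with $a'$ in the sector of $a$. Then $|\chi\rangle\langle a\otimes e_0|$ is available for $\chi=Z_{\nu_*}(a'\otimes e_0)$. For normalized $\chi$, the commutator with the adjoint gives

$$|a\otimes e_0\rangle\langle a\otimes e_0|-|\chi\rangle\langle\chi| .$$

The operator $Z_{\nu_*}$ is injective on $\mathcal H_A$, since $w_{N+1}>0$ almost everywhere. Each impurity sector is infinite dimensional. We can thus let $\chi$ run through an orthonormal sequence, along which the second term tends weakly to zero. ∎

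### C. Extension to all states of the mixture

We now complete the proof of the theorem. Each sector with $N_B=N$ contains the product of an impurity sector with $e_0$. By Lemma 5 and Zorn's lemma, this product lies in a subspace $\mathcal K_\sigma$ of the sector that is maximal with the property that all its rank-one projectors are available. By maximality, $\mathcal K_\sigma$ is closed.

Suppose that a vector $\chi$ of the sector has an available projector and is not orthogonal to $\mathcal K_\sigma$. Two distinct non-orthogonal rank-one projectors generate, as a Lie algebra, all operators on their two-dimensional span. The vectors of $\mathcal K_\sigma$ that are not orthogonal to $\chi$ are dense in $\mathcal K_\sigma$. Hence all projectors in $\mathcal K_\sigma+\mathbb C\chi$ are available, and so $\chi\in\mathcal K_\sigma$.

For $\chi\in\mathcal K_\sigma$, the set of times with $e^{-itH(g)}\chi\in\mathcal K_\sigma$ is therefore open as well as closed. It follows that $\mathcal K=\bigoplus_\sigma\mathcal K_\sigma$ is invariant under $G$. By Lemma 1(a) it is invariant under each $P_F$, and by Lemma 2 under each block of $L_\nu$. It contains $\mathcal H_A\otimes e_0$. We show that it contains every state with $N_B=N$.

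Call a replacement of one entry of a label *unambiguous* if no other single replacement in that label gives the same value of $T$. Any replacement $h\to M$ can be carried out in two unambiguous steps $h\to M'\to M$, with $M'$ large:

- The first step changes $T$ by $M'^2-h^2$. No other replacement achieves this, because consecutive large squares are far apart.
- The second step lowers $T$ by $M'^2-M^2$. This is possible only by removing the entry $M'$.

Every label $I$ is therefore reached from the ground label along a path of unambiguous steps. Let

$$\Gamma_I=P_{F_I}W\cdots P_{F''}WP_{F'}WP$$

be the product along the levels of such a path. Its range lies in $\mathcal K$. By (8), $\Gamma_I$ multiplies an impurity wave function by a vector $r_I(\mathbf x;\gamma)$ in the level of $I$, and this vector is analytic in $(\mathbf x,\gamma)$. At $\gamma=0$, Eq. (5) gives

$$r_I=\pm\Big(\prod_{\text{steps}}V_{hM}\Big)e_I .$$

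For each level, the determinant of the vectors $r_I$ is thus not identically zero at $\gamma=0$. As for $w_M$, it is nonzero for almost every $\mathbf x$ once we exclude countably many $\gamma$. Multiplication by an almost everywhere invertible matrix has dense range. Hence $\mathcal K$ contains the product of $\mathcal H_A$ with every level.

Since $N$ was arbitrary, all rank-one projectors in all sectors are available. By (R1), so is every bounded Hermitian operator that preserves the sectors. Every admissible unitary has the form $e^{iX}$ with such an $X$, and so belongs to $G$. This proves the theorem. ∎

### D. Transfer of a single impurity

Let $v$ be the lattice of Ref. [1], with any depth and any number of wells, and let $g_{BB}$ be non-exceptional. Let $|\vec n\rangle$ be a number state built from the lowest-band Wannier functions. Up to a sign, $R_A$ reverses the order of the occupations. We call $\vec n$ *asymmetric* if it differs from its reverse. We write $p(\vec n)$ for the probability of finding $|\vec n\rangle$, irrespective of the state of the gas.

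**Corollary 1.** Let $\vec n_0$ and $\vec n$ be asymmetric with the same $N_A$. For any $\mathcal E$ and $\varepsilon>0$, one quench sequence has the following properties for all initial states with $\operatorname{tr}\rho H_0\le\mathcal E$.

1. The final $p(\vec n)$ differs from the initial $p(\vec n_0)$ by less than $\varepsilon$.
2. The reduced state of the gas changes by less than $\varepsilon$ in trace norm.
3. A product state $|\vec n_0\rangle\langle\vec n_0|\otimes\rho_B$ is mapped to within $\varepsilon$ of $|\vec n\rangle\langle\vec n|\otimes\rho_B$.

*Proof.* In the two parity sectors, choose unitaries that map $(1\pm R_A)|\vec n_0\rangle/\sqrt2$ to $(1\pm R_A)|\vec n\rangle/\sqrt2$. Extended by the identity to other $N_A$, they define an impurity unitary $u$ with $u|\vec n_0\rangle=|\vec n\rangle$. Apply the theorem to $U_*=u\otimes1$. ∎

For the cluster $|2,2,0,0,0\rangle$, the target may be any of

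$$|2,1,1,0,0\rangle,\qquad|2,1,0,1,0\rangle,\qquad|2,1,0,0,1\rangle .$$

The same sequence serves $N_B=10$, $N_B=30$, and thermal mixtures of different atom numbers, provided their mean energy is at most $\mathcal E$. For a product initial state, the entanglement built up during the transfer is removed again up to the error $\varepsilon$.

The theorem also gives the exact optimum for an arbitrary pure initial state.

**Corollary 2.** Let $\psi$ have fixed atom numbers and mean parity $r=\langle\psi|R|\psi\rangle$. For asymmetric $\vec n$ with the same $N_A$, the supremum over all quench sequences is

$$\sup p(\vec n)=\tfrac12\big(1+\sqrt{1-r^2}\big).\tag{11}$$

For symmetric $\vec n$ the supremum is one.

*Proof.* The even and odd parts $\psi_\pm$ have conserved norms $\sqrt{(1\pm r)/2}$. By the theorem, they can be steered independently within their sectors.

For asymmetric $\vec n$, the projector on $|\vec n\rangle$ is orthogonal to its mirror image. It therefore retains at most half of the squared norm of each part, and

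$$p(\vec n)\le\tfrac12\big(\|\psi_+\|+\|\psi_-\|\big)^2 .$$

Equality holds for final parts that are positive multiples of $(1\pm R_A)|\vec n\rangle\otimes e_0$. For symmetric $\vec n$, the range of the projector contains states of both parities. ∎

A cluster localized on one side has $r=0$ and can be transferred completely. The exactly even ground state has $r=1$, and no quench sequence raises an asymmetric configuration above probability $1/2$. The broken mirror symmetry of the initial state in Ref. [1] is thus necessary for complete directed transfer.

## V. Conclusions and outlook

We have determined the operations that quenches of the interspecies coupling can approximate in a binary Bose mixture in a box. For all but countably many $g_{BB}$, the atom numbers and the parity are the only constraints. The partial tunneling found in Ref. [1] can therefore be turned into an arbitrarily accurate transfer to any chosen well. The gas is restored at the end, and neither its atom number nor its temperature has to be known beyond a bound on the mean energy.

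The result has three limitations. It uses sequences of quenches rather than a single quench, and we give no bound on their length or duration, which may be far beyond experimental lifetimes. The exceptional set is not explicit, so we cannot certify a particular decimal value of $g_{BB}$, although admissible values lie arbitrarily close to it. The sequence also depends on $v$, $\mu$, $g_{AA}$ and $g_{BB}$, which must be known.

Natural next steps are to bound the shortest duration of the transfer and to obtain robustness against a continuous uncertainty in the lattice depth.

## Appendix: Bethe states in the box

The solution is due to Gaudin [15]. Completeness for related boundary conditions is proved in Refs. [18,19]. We include a short continuation argument of the same type for hard walls.

The left side of (4) is the gradient of a uniformly convex function of $q$ that is invariant under signed permutations. Hence (4) has a unique real solution, which is analytic in $\gamma\ge0$. Monotonicity and symmetry of the gradient place the solution in the same chamber as $I$, so that $0<q_1<\dots<q_N$.

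On $y_1<\dots<y_N$ the eigenfunction is

$$\Psi_I=i^{-N}\sum_{p,\,s}\operatorname{sgn}(p)\prod_js_j\prod_{j<l}[1+i\gamma(\kappa_j+\kappa_l)][1-i\gamma(\kappa_j-\kappa_l)]\;e^{i\sum_j\kappa_jy_j}.$$

The sum runs over permutations $p$ and signs $s_j=\pm1$, with $\kappa_j=s_jq_{p(j)}$. All coefficients are nonzero, and different labels involve different plane waves. The $\Psi_I$ are therefore linearly independent. At $\gamma=0$ they are proportional to the Slater determinants of the $\varphi_{I_j}$, which gives (5).

*Completeness.* Put $c=1/\gamma$ and $n_j=I_j-j+1$. Equation (4) becomes

$$q_j=\pi n_j+\sum_{l\ne j}\Big[\arctan\frac c{q_j-q_l}+\arctan\frac c{q_j+q_l}\Big].$$

Multiplying by $q_j$ and summing gives $|q|^2\le\pi|n||q|+N(N-1)c$. Hence $\limsup_{c\to0}F_I\le\pi^2|n|^2$, and the vectors $n$ label exactly the states of the ideal gas.

Repulsion can only raise eigenvalues. For any $\Lambda$ and small $c$, counting therefore shows that the $\Psi_I$ with $\pi^2|n|^2<\Lambda$ span all eigenstates below $\Lambda$.

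The family $H_B$ has an orthonormal eigenbasis that is analytic in real $c$ [20]. For small $c$, each basis vector lies in the span of a fixed finite set of $\Psi_I$. The corresponding Gram determinant is analytic, so it vanishes for all $c>0$. The $\Psi_I$ are thus complete.

*Analytic basis.* The ground energy is nondegenerate and hence analytic, so it coincides with a single function $F_I$. The limit $\gamma\to0$ identifies its label as $(1,\dots,N)$.

The vectors $e_I$ are obtained by Gram–Schmidt orthonormalization within each set of labels with identical energy functions. This preserves analyticity. Finally, each $f_{KI}(x)$ is a finite sum of integrals of exponentials over ordered coordinates in $[0,x]$ and $[x,1]$. Rescaling these intervals to unit length shows joint analyticity in $(x,\gamma)$.
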